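\documentclass[10pt]{amsart}
\usepackage{amssymb,bm}

\newcommand{\iso}{\cong}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\co}{\mathcal O}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\kk}{{\bm{k}}}
\newcommand{\cc}{{\bm{c}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\spl}{\mathrm{sp}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
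\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{BigThm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{subsection}
\renewcommand{\theBigThm}{\Alph{BigThm}}

\begin{document}

\title[Kudla-Rapoport cycles at the boundary and at CM points]{Kudla-Rapoport cycles at the boundary and at points with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G35, 14G40, 11F41, 11G15}
\keywords{Shimura varieties, Green currents, complex multiplication, Eisenstein series}

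\begin{abstract}
We strengthen Howard's two theorems on arithmetic special divisors of unitary Shimura varieties of signature $(n-1,1)$.

The first concerns Green functions at the boundary of the toroidal compactification. We extend it to the Green currents of Garcia-Sankaran for special cycles of every codimension. The boundary term in Green's equation is computed for every Hermitian index, and the error terms are shown to decay like a power of the boundary coordinate. This yields classes in the arithmetic Chow groups of Burgos-Kramer-K\"uhn.

The second identifies intersections against CM cycles with Fourier coefficients of the derivative of an Eisenstein series. We prove Howard's conjecture that it remains true for improper intersections. We also include the constant term, remove all hypotheses on discriminants, and replace the imaginary quadratic base field by an arbitrary CM field.
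\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\ge 1$ and an imaginary quadratic field $\kk\subset\C$ of discriminant $-d_\kk$. Let $M$ be the moduli stack over $\kk$ of pairs $(A_0,A)$ of principally polarized abelian schemes with $\co_\kk$-actions of signatures $(1,0)$ and $(n-1,1)$. For odd $d_\kk$, Howard \cite{Ho2} constructed a regular compactification $\cM^*$ of Kr\"amer's integral model of $M$. He showed that Kudla's Green functions turn the Kudla-Rapoport divisors into classes
\[
\widehat{\cZ}(m,v)\in\widehat{\mathrm{CH}}^1_\R(\cM^*),\qquad m\ne0,\ v\in\R^+,
\]
and he computed the degrees of these classes along certain cycles of CM points. We extend the first result to every codimension, and remove the hypotheses from the second.

\subsection{Arithmetic Kudla-Rapoport cycles}

Assume for the moment that $d_\kk$ is odd. Let $1\le r\le n$, let $T$ be a Hermitian $r\times r$ matrix over $\kk$, and let $v$ be a positive definite complex Hermitian matrix of the same size. On $M(\C)$ there is a special cycle $Z(T)$ of codimension $\mathrm{rank}(T)$, a Kudla-Millson form $\omega(T,v)$ of type $(r,r)$ \cite{KM}, and a Green current $\fg(T,v)$ due to Garcia-Sankaran \cite{GS}. They are recalled in Section \ref{ss:currents}. Write $Z^*(T)$ for the closure of $Z(T)$ in $\cM^*(\C)$, and $\Omega$ for the Chern form of the dual of the tautological bundle.

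Each component $\mathcal C$ of the boundary $\partial\subset\cM^*(\C)$ is uniformized by $\Lambda_{\mathcal C}\otimes_{\co_\kk}\C$, for a positive definite Hermitian lattice $\Lambda_{\mathcal C}$ of rank $n-2$. We define a translation invariant form on $\mathcal C$ by
\begin{equation}\label{Theta}
\Theta(T,v)=\frac1{\det v}\sum_{\substack{\lambda\in\Lambda_{\mathcal C}^r\\ (\langle\lambda_i,\lambda_j\rangle)=T}}\ \sum_{k=1}^r\frac{\kappa^{k-1}\wedge\mu_{\lambda,v}^{r-k}}{(4\pi)^k\,(r-k)!}.
\end{equation}
Here $\kappa$ is the Chern form of the normal bundle of $\mathcal C$, and $\mu_{\lambda,v}$ is the semipositive $(1,1)$-form (\ref{kappa mu}). Call a smooth form $\zeta$ on $M(\C)$ \emph{negligible} if $\zeta$, $\partial\zeta$, $\overline\partial\zeta$ and $\partial\overline\partial\zeta$ have Poincar\'e norm $O(|q|^c)$ for some $c>0$, where $q=0$ is a local equation of the boundary.

\begin{BigThm}\label{A}
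For every $T$, singular or not, and every $v$, the current $\fg(T,v)$ extends to $\cM^*(\C)$ and satisfies
\[
dd^c\fg(T,v)+\delta_{Z^*(T)}\wedge\Omega^{r-\mathrm{rank}(T)}+\delta_\partial\wedge\Theta(T,v)=\omega(T,v).
\]
There is a negligible form $\zeta$ for which $\omega(T,v)-dd^c\zeta$ is smooth on $\cM^*(\C)$.

Moreover, $\Theta(T,v)$ is the curvature of an explicit arithmetic cycle class $\widehat{\mathcal B}(T,v)$ on the boundary of $\cM^*$. If $\det T\ne0$ and $\cZ^*(T)$ is any codimension $r$ cycle on $\cM^*$ with complex fiber $Z^*(T)$, then
\[
\widehat\cZ(T,v)=\big(\cZ^*(T),\fg(T,v)\big)+\widehat{\mathcal B}(T,v)
\]
defines a class with curvature $\omega(T,v)$ in the Burgos-Kramer-K\"uhn group $\widehat{\mathrm{CH}}^r_\R(\cM^*)$.
\end{BigThm}

For $r=1$ the form (\ref{Theta}) is the constant $\mathrm{Ind}_{\mathcal C}(m)/4\pi v$ of \cite{Ho2}. We then recover \cite[Theorem B]{Ho2}, with the log-log error term replaced by a smooth function plus a negligible one. For $r\ge2$ the literal analogue of that theorem fails whenever $\Theta(T,v)\neq0$. The boundary term is then spread over a whole divisor, so $\fg(T,v)$ is not a Green current for any cycle, and it must be corrected by a current supported on the boundary.

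The problem of controlling these Green currents at the boundary is discussed in the survey \cite{BZ}. The closest earlier result in higher codimension is cohomological: Greer-Tayou \cite{GT} prove that the classes of the $Z^*(T)$ form a quasi-modular generating series, and complete it by boundary classes. An extension of Kudla-Millson theory to these compactifications is announced in \cite{Ho4}. Our separation of the lattice vectors into two families comes from \cite{Ho2}. Poisson summation along an isotropic line is a standard tool for such theta series; see for example \cite{Ga}. We do not prove that the generating series of the $\widehat\cZ(T,v)$ is modular for $r\ge2$.

\subsection{Intersections with CM cycles}

Now let $d_\kk$ be arbitrary. Let $F$ be a product of totally real fields, of total degree $n$, put $K=\kk\otimes_\Q F$, and let $\Phi$ be a CM type of $K$ of signature $(n-1,1)$. As in \cite[Section 4.1]{Ho2}, let $\cX_\Phi$ be the cycle of pairs $(A_0,A)$ in which $A$ has complex multiplication by $\co_K$ of type $\Phi$.

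In Section \ref{s:models} we define $\widehat\cZ(m,v)$, for all $m\in\Z$ and all $d_\kk$, as a metrized line bundle on a flat model of $M$. This suffices to define its arithmetic degree $[\widehat\cZ(m,v):\cX_\Phi]$, which agrees with the one in \cite{Ho2} when $d_\kk$ is odd and $m\ne0$. In Section \ref{ss:formula} we define a Hilbert modular Eisenstein series $\mathcal E_\Phi$ of weight one, extending the definition of \cite{Ho1}. Write the diagonal restriction of its central derivative as
\[
\mathcal E_\Phi'(i_F(\tau),0)=\sum_{m\in\Z}c_\Phi(m,v)\,e^{2\pi im\tau},\qquad v=\mathrm{Im}(\tau).
\]

\begin{BigThm}\label{B}
For every $\kk$, $F$ and $\Phi$ as above, every $m\in\Z$, and every $v\in\R^+$,
\[
[\widehat\cZ(m,v):\cX_\Phi]=-\frac{h(\kk)}{w(\kk)}\cdot\frac{\sqrt{\Nm(d_{K/F})}}{2^{r_K-1}}\cdot c_\Phi(m,v).
\]
Here $h(\kk)$ is the class number, $w(\kk)$ is the number of roots of unity, $d_{K/F}$ is the relative discriminant, and $r_K$ counts the finite and infinite places of $F$ that ramify in $K$.
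\end{BigThm}

Theorem C of \cite{Ho2} is the case in which $m\ne0$, the algebra $F$ is a field, and the discriminants of $\kk$ and $F$ are odd and coprime. When $F$ is not a field the intersection can be improper, and the formula is \cite[Conjecture 4.2.4]{Ho2}. The case $m=0$ is a question raised in the introduction of that paper.

We deduce Theorem \ref{B} from a formula for a single genus of CM points, valid over any CM field $\kk$ and for polarizations of any degree. Let $\kk^+$ be the maximal real subfield of $\kk$, let $F\supset\kk^+$ be a totally real field, and put $K=\kk\otimes_{\kk^+}F$. Consider a point $x=(A_0,A^\spl\times A')$ of the moduli space of Section \ref{ss:model}, where $A^\spl$ has complex multiplication by $\co_K$ and $A'$ has definite signature. The class group $\mathcal I$ of the norm one torus of $K/F$ acts on such points. In Section \ref{s:cm} we attach to $x$ an incoherent Eisenstein series $E_\cc$ over $F$, and the theta series $\theta_\Lambda$ of $\Lambda=\Hom_{\co_\kk}(A_0,A')$. Write $h_x$ for the absolute height at $x$.

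\begin{BigThm}\label{C}
With no hypothesis on ramification, there is an equality of nonholomorphic Hilbert modular forms over $\kk^+$
\[
\frac{[K:\Q]}{w(K)}\sum_{m\in\kk^+}\sum_{\ft\in\mathcal I}h_{\ft x}\big(\widehat\cZ(m,v)\big)\,q^m=-2^{1-r_K}\,E_\cc'(i_F(\tau),0)\,\theta_\Lambda(\tau).
\]
\end{BigThm}

Several cases were known. For $\kk$ imaginary quadratic of odd discriminant, the case $K=\kk$ of small CM cycles is due to Bruinier-Howard-Yang \cite{BHY}, and to Ehlen-Sankaran \cite{ES} for Kudla's Green functions. The constant term for $F$ a field is treated in \cite{BHKRY2}. Over general CM fields, and under restrictions on ramification, proper intersections are studied by Cheraghi \cite{Ch} and small CM cycles by Qiu \cite{Qi} and Guo \cite{Gu}. Guo also allows nonmaximal orders, which we do not. Orthogonal analogues appear in \cite{BKY,AGHM}.

The proof has three ingredients. Improper intersections are handled by an adjunction formula, an idea taken from \cite{BHY}. The height of the resulting normal bundle is evaluated using the form of the averaged Colmez conjecture proved by Yuan-Zhang \cite{YZ}. The ramification hypotheses are removed by Theorem \ref{lifting}, which determines how far a homomorphism between $p$-divisible groups of nearby CM types deforms. It extends calculations of Gross \cite{Gr}, Howard \cite{Ho1} and Mihatsch-Zhang \cite{MZ}. Its proof deforms an isogeny and its complementary isogeny together through square-zero thickenings, and so works equally well under wild ramification.

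\subsection{Notation}

Hermitian forms are linear in the first variable. We put $dd^c=\frac{i}{2\pi}\partial\overline\partial$ and $\beta_1(y)=\int_1^\infty e^{-yt}\,dt/t$, and $\gamma$ is Euler's constant. For $\alpha$ in a totally real field and $\tau$ in the corresponding product of half planes, $q^\alpha=e^{2\pi i\,\mathrm{Tr}(\alpha\tau)}$ and $v=\mathrm{Im}(\tau)$. Diagonal embeddings of such products are denoted $i_F$, and $\Nm$ is the absolute norm. A polarization is $\co_\kk$-linear if its Rosati involution induces complex conjugation on $\co_\kk$. The de Rham homology of an abelian scheme or $p$-divisible group $A$ sits in the Hodge sequence
\[
0\to\Fil(A)\to D(A)\to\Lie(A)\to0 .
\]
Results of \cite{Ho1,Ho2,YZ} are numbered as in their arXiv versions.

\section{Integral models}\label{s:models}

In this section $\kk$ is any CM field, $\Phi_0$ is a CM type of $\kk$, and $\iota\in\Phi_0$. Fix a number field $E\subset\C$ containing all conjugates of $\kk$. If $\kk$ is quadratic, take $E=\kk$.

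\subsection{A model on which the special divisors are Cartier}\label{ss:model}

Let $\cM^{\mathrm{naive}}$ be the $\co_E$-stack of pairs $(A_0,A)$ of abelian schemes of dimensions $[\kk^+:\Q]$ and $n[\kk^+:\Q]$, with $\co_\kk$-actions and $\co_\kk$-linear polarizations $\lambda_0,\lambda$ of some fixed degrees. Let $M$ be the open and closed part of its generic fiber on which $\Lie(A_0)$ has type $\Phi_0$ and $\Lie(A)$ has type $n\Phi_0-\iota+\overline\iota$. It is smooth of dimension $n-1$.

The $\overline\iota$-eigenline gives a section over $M$ of the projective bundle of lines in $\Lie(A)$ over $\cM^{\mathrm{naive}}$. Let $\cM$ be the reduced Zariski closure of this section. It is flat over $\co_E$ and carries a rank one local direct summand $\mathcal L\subset\Lie(A)$.

Let $J$ be the kernel of $\co_\kk\otimes_\Z\co_E\to\prod_{\Phi_0}\co_E$. It is locally principal, because each completion of $\co_\kk$ is generated by one element over $\Z_p$. Recall that $D(A_0)$ is locally free of rank one over $\co_\kk\otimes\co_\cM$. We have
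\begin{equation}\label{J}
\Fil(A_0)=J\,D(A_0),\qquad J\,\Lie(A)\subset\mathcal L,
\end{equation}
and $\co_\kk$ acts on $\mathcal L$ through $\overline\iota$. Indeed these statements hold on $M$, the stack $\cM$ is flat, and $\Fil(A_0)$, $JD(A_0)$ and $\mathcal L$ are local direct summands.

Let $\Fil(A_0)_{\overline\iota}$ be the largest quotient of $\Fil(A_0)$ on which $\co_\kk$ acts through $\overline\iota$. It is locally cyclic and has rank one on $M$, so by flatness it is invertible. Define
\[
\cN=\Hom\big(\Fil(A_0)_{\overline\iota},\mathcal L\big).
\]

The module $\Hom_{\co_\kk}(A_0,A)$ has the totally positive Hermitian form $\langle f,g\rangle=\lambda_0^{-1}g^\vee\lambda f\in\kk$. For nonzero $m\in\kk^+$ let $\cZ(m)\to\cM$ classify the $f$ with $\langle f,f\rangle=m$. This morphism is finite and unramified \cite{KR}.

Let $z$ be a complex point of $\cM$, lying over any embedding of $E$. The same formula defines a Hermitian form on
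\[
L_z=\Hom_{\co_\kk}\big(H_1(A_{0z},\Z),H_1(A_z,\Z)\big).
\]
It has signature $(n-1,1)$ at one real place $w(z)$ of $\kk^+$, and is positive definite at the others. Any $f\in L_z$ extends to a flat section near $z$, and the induced map $\Fil(A_0)\to\Lie(A)$ is a holomorphic section $s_f$ of $\cN$. Near $z$ the orbifold $\cM(\C)$ is uniformized by the ball of negative lines at $w(z)$. The bundle $\cN$ is the dual of the tautological bundle, and $s_f$ is the functional $\langle\cdot,f\rangle$.

\begin{Prop}\label{normal}
\'Etale locally on $\cM$, the stack $\cZ(m)$ is a disjoint union of effective Cartier divisors $Z_f$. There are canonical isomorphisms
\[
\co(Z_f)|_{Z_f}\iso\cN|_{Z_f}.
\]
Over $\C$ they are the restrictions of the local isomorphisms $\co(Z_f)\iso\cN$ taking $1$ to $s_f$.
\end{Prop}

\begin{proof}
The argument follows \cite[Proposition 3.2.3]{Ho2}; see also \cite{Ho3}. A finite unramified morphism is \'etale locally a disjoint union of closed immersions. Let $Z_f$ be one of them, with ideal $I$ and universal homomorphism $f$.

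Over $V(I^2)$ there is a canonical lift $\widetilde f:D(A_0)\to D(A)$ of the map induced by $f$. The homomorphism $f$ deforms to an intermediate closed subscheme exactly when $\widetilde f$ respects the Hodge filtrations there \cite[Chapter 2]{Lan}. By (\ref{J}), the obstruction $\Fil(A_0)\to\Lie(A)$ takes values in $\mathcal L$. It vanishes modulo $I$, and so defines a map
\[
\cN^{-1}|_{Z_f}\to I/I^2.
\]
This map is surjective, since $f$ deforms to no larger subscheme than $Z_f$. By Nakayama's lemma $I$ is locally principal. No $s_f$ with $f\ne0$ vanishes identically, so $Z_f$ contains no generic point of the reduced flat stack $\cM$. Hence $I$ is invertible and the surjection is an isomorphism. Over $\C$ the lift $\widetilde f$ is given by parallel transport, so the obstruction is $s_f$ modulo $I^2$.
\end{proof}

\subsection{Heights}

For $f\in L_z$ let $f^-$ be its projection to the negative line, and put $R(f)=-\langle f^-,f^-\rangle$. Metrize $\cN$ by $\|s_f\|^2=R(f)$. The vector $f^-$ is the conjugate linear part of the real linear map $f:\Lie(A_0)\to\Lie(A)$. Thus this metric is the operator norm for the metrics induced by the polarizations on $\Fil(A_0)=\overline{\Lie(A_0)}$ and on $\mathcal L$.

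\begin{Def}
For totally positive $v\in\kk^+\otimes\R$, let $\widehat\cN_v$ be $\cN$ with the metric $\|s_f\|_v^2=4\pi e^\gamma v_{w(z)}R(f)$. For $m\in\kk^+$ put
\[
\Gr(m,v)(z)=\sum_{\substack{f\in L_z\smallsetminus\{0\}\\ \langle f,f\rangle=m}}\beta_1\big(4\pi v_{w(z)}R(f)\big).
\]
Define metrized line bundles on $\cM$ by
\[
\widehat\cZ(m,v)=\begin{cases}(\cZ(m),\Gr(m,v))&\text{if }m\ne0,\\ \widehat\cN_v+(0,\Gr(0,v))&\text{if }m=0.\end{cases}
\]
\end{Def}

Let $x\in M(\Q^\alg)$ have potentially good reduction. It extends to a morphism $x:\Spec(\co_H)\to\cM$ for some number field $H$. We take $H$ so large that all elements of $\Lambda=\Hom_{\co_\kk}(A_{0x},A_x)$ are defined over it. If a metrized line bundle on $\Spec(\co_H)$ is represented by the arithmetic divisor $(\sum n_\fq\fq,(g_\sigma))$, its height is
\[
h=\frac1{[H:\Q]}\Big(\sum_\fq n_\fq\log\Nm(\fq)+\frac12\sum_{\sigma:H\to\C}g_\sigma\Big).
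\]
Write $h_x$ for the height of the pullback by $x$.

Put $L_\sigma=L_{x^\sigma}$, and let $L_\fq$ be $\Hom_{\co_\kk}(A_0,A)$ at the geometric fiber over a prime $\fq$. Both contain $\Lambda$. Let $W_\fq$ be the completed strict Henselization of $\co_H$ at $\fq$. For $f\in L_\fq\smallsetminus\Lambda$, let $\len_\fq(f)$ be the largest $k$ such that $f$ lifts to $W_\fq/\fq^k$. It is finite by Grothendieck's existence theorem.

\begin{Prop}\label{adjunction}
For every $m\in\kk^+$,
\begin{align*}
h_x(\widehat\cZ(m,v))={}&\#\{f\in\Lambda:\langle f,f\rangle=m\}\cdot h_x(\widehat\cN_v)\\
&+\frac1{[H:\Q]}\sum_\fq\sum_{\substack{f\in L_\fq\smallsetminus\Lambda\\ \langle f,f\rangle=m}}\len_\fq(f)\log\Nm(\fq)\\
&+\frac1{2[H:\Q]}\sum_\sigma\sum_{\substack{f\in L_\sigma\smallsetminus\Lambda\\ \langle f,f\rangle=m}}\beta_1\big(4\pi v_{w(x^\sigma)}R(f)\big).
\end{align*}
\end{Prop}

\begin{proof}
For $m=0$ this is the definition. Suppose $m\ne0$, and let $\Lambda_m$ be the set of vectors of norm $m$ in $\Lambda$. It indexes the branches of $\cZ(m)$ containing the generic point of $x$. Proposition \ref{normal} therefore gives a trivialization of
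\[
x^*\co(\cZ(m))\otimes x^*\cN^{-\#\Lambda_m}
\]
over $H$. We compute its arithmetic divisor.

Over $W_\fq$ the first factor is the tensor product of the $x^*\co(Z_f)$ for $f\in L_\fq$ of norm $m$. The factors with $f\in\Lambda$ cancel integrally against the copies of $\cN$. The canonical section of each remaining factor vanishes to order $\len_\fq(f)$.

At $x^\sigma$ the trivialization is the value of the local holomorphic section $1\otimes\bigotimes_{f\in\Lambda_m}s_f^{-1}$. Hence $g_\sigma$ is the limit at $x^\sigma$ of $\Gr(m,v)+\sum_{f\in\Lambda_m}\log\|s_f\|_v^2$. As $\beta_1(y)+\log(e^\gamma y)\to0$ when $y\to0$, this limit is the inner sum in the last line.
\end{proof}

\begin{Rem}\label{kramer}
Suppose $\kk$ is quadratic, $d_\kk$ is odd, the polarizations are principal, and $m\ne0$. Then $\cZ(m)$ is also a Cartier divisor on Kr\"amer's model, by \cite[Proposition 3.2.3]{Ho2}. On both models it is pulled back from the same stack over $\cM^{\mathrm{naive}}$. The two divisors therefore agree on the closure of $M$ in the fiber product of the two models, and $x$ lifts to this closure. So $h_x(\widehat\cZ(m,v))$ is also the height for Howard's class. The boundary plays no role, as $x$ does not meet it.
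\end{Rem}

\subsection{Lifting homomorphisms}

In this subsection only, $K$ is a finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field of degree $b$ over $\F_p$. Let $W$ be a complete discrete valuation ring of characteristic $0$ with residue field $\F=\F_p^\alg$, containing all conjugates of $\co_K$. Normalize its valuation so that the conjugates of $\varpi$ have valuation $1$. For $s>0$ in the value group, let $W_s$ be the quotient of $W$ by the elements of valuation at least $s$.

Let $G$ and $G'$ be $p$-divisible groups over $W$ of height $[K:\Q_p]$ with actions of $\co_K$. The \emph{type} of $G$ is the set of embeddings of $K$ that occur in $\Lie(G)[1/p]$.

\begin{Thm}\label{lifting}
In each of the following cases $\Hom_{\co_K}(G'_\F,G_\F)$ is free of rank one over $\co_K$. Let $f$ be a generator.
\begin{enumerate}
\item If $G$ and $G'$ have the same type, then $f$ is an isomorphism and lifts to $W$.
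\item Suppose $K$ is quadratic over a subfield $F$, and that the types of $G$ and $G'$ are $\Sigma\sqcup\{\varphi\}$ and $\Sigma\sqcup\{\overline\varphi\}$, where $\overline\varphi(y)=\varphi(\overline y)$. Let $\varpi^d$ generate the different of $K/F$. Put $\epsilon=1$ if $d=0$, and $\epsilon=0$ otherwise. Then $f$ is an isogeny of height $\epsilon b/2$, and for every $j\ge0$
\[
\varpi^jf\text{ lifts to }W_s\iff s\le j+\epsilon+d.
\]
\end{enumerate}
\end{Thm}

\begin{proof}
The covariant Dieudonn\'e module of $G_\F$ is a sum $\bigoplus\mathbf D_i$ over the $b$ embeddings $i$ of the residue field of $K$ in $\F$. Each $\mathbf D_i$ is free of rank one over a discrete valuation ring with uniformizer $\varpi$. We have $V\mathbf D_{\mathrm{Fr}\circ i}=\varpi^{a_i}\mathbf D_i$, where $a_i$ counts the elements of the type that induce $i$. The same holds for $G'$.

Isocrystals of rank one over $K$ are classified by their slope, and $G$ and $G'$ have the same dimension. Hence the module of homomorphisms has rank one. Write $f(\mathbf D'_i)=\varpi^{n_i}\mathbf D_i$. Then $\min n_i=0$, and commutation with $V$ gives
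\[
n_{\mathrm{Fr}\circ i}-n_i=a_i'-a_i .
\]
In case (1), and in case (2) with $d>0$, all $n_i$ vanish. In case (2) with $d=0$, the embeddings $i_\varphi$ and $i_{\overline\varphi}$ induced by $\varphi$ and $\overline\varphi$ differ by $\mathrm{Fr}^{b/2}$. Half of the $n_i$ are then equal to $1$, including $n_{i_\varphi}$, and the other half are $0$, including $n_{i_{\overline\varphi}}$. This gives the height of $f$.

Write $\co_K=\Z_p[y]$, and put $P_S(X)=\prod_{\psi\in S}(X-\psi(y))$ for a set $S$ of embeddings. The modules $D(G)$ and $D(G')$ are free of rank one over $\co_K\otimes_{\Z_p}W$, which is a quotient of $W[X]$. Fix bases. If $G$ has type $S$ then $\Fil(G)=P_S\cdot D(G)$, because both are direct summands and they agree after inverting $p$.

We use Grothendieck-Messing theory \cite{Me} for the square-zero thickenings $W_{2s}\to W_s$, with their trivial divided powers. An $\co_K$-linear homomorphism $u$ over $W_s$ between $G$ and $G'$, in either direction, induces on de Rham homology over $W_{2s}$ the multiplication by an element $\widetilde u\in\co_K\otimes W_{2s}$. In case (1) this always respects the filtrations, and so $f$ lifts to $W$.

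In case (2) let $a(u)\in W_{2s}$ be the image of $\widetilde u$ under $\varphi\otimes1$. This is multiplicative and compatible with reduction, and $a(\varpi u)=\varphi(\varpi)a(u)$. For $s\le t\le2s$, a map $u:G'\to G$ lifts to $W_t$ exactly when $\widetilde u\,P_\Sigma\cdot(X-\overline\varphi(y))$ is divisible by $P_\Sigma\cdot(X-\varphi(y))$ in $W_t[X]$. Cancel the monic polynomial $P_\Sigma$, and note that $y-\overline y$ generates the different of $K/F$. We obtain
\begin{equation}\label{criterion}
u\text{ lifts to }W_t\iff a(u)\,\varphi(\varpi)^d=0\text{ in }W_t .
\end{equation}

Put $g=\varpi^\epsilon f^{-1}$. It generates $\Hom_{\co_K}(G_\F,G'_\F)$ and is bijective on the $i_\varphi$-components. Thus $a(g)$ is a unit whenever it is defined. The situation is symmetric under the exchange of $(G,G',\varphi,f)$ with $(G',G,\overline\varphi,g)$, and each assertion below is proved together with its mirror image.

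Suppose $f$ and $g$ lift to $W_s$ with $s<\epsilon+d$. From $a(f)a(g)=\varphi(\varpi)^\epsilon$ and (\ref{criterion}) we see that $f$ lifts to $W_t$ for $t=\min(2s,\epsilon+d)$. By symmetry so does $g$. Starting from $\F$, we conclude that both lift to $W_{\epsilon+d}$.

Now suppose inductively that $\varpi^jf$ and $\varpi^jg$ lift to $W_s$, where $s=j+\epsilon+d$, and that $a(\varpi^jg)\in W_{2s}$ has valuation $j$. We have just proved this for $j=0$. The product
\[
a(\varpi^jf)\,a(\varpi^jg)=\varphi(\varpi)^{2j+\epsilon}
\]
is nonzero in $W_{2s}$, so $a(\varpi^jf)$ has valuation $j+\epsilon$. By (\ref{criterion}), $\varpi^jf$ lifts no further than $W_s$, while $\varpi^{j+1}f$ lifts to $W_{s+1}$. Here we use $s+1\le2s$. By symmetry $\varpi^{j+1}g$ lifts to $W_{s+1}$. Finally, $a(\varpi^{j+1}g)$ reduces to $\varphi(\varpi)a(\varpi^jg)$ in $W_{2s}$. Since $j+1<2s$, it has valuation $j+1$. This completes the induction.
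\end{proof}

\section{Arithmetic cycles}\label{s:green}

In this section we prove Theorem \ref{A}. Thus $\kk$ is imaginary quadratic of odd discriminant, the polarizations are principal, and $\cM^*$ is the compactification of \cite{Ho2}. Each component of $M(\C)$ is an arithmetic quotient of the ball $\mathcal D$ of negative lines in $V=L\otimes_{\co_\kk}\C$, for a self dual Hermitian lattice $L$. Fix $T$ and $v$, and put $r_0=\mathrm{rank}(T)$. The letter $c$ denotes various positive constants.

\subsection{Green currents}\label{ss:currents}

Trivialize $\cN$ locally, and write $4\pi\|s\|^2=|s|^2/\sigma$ for a positive function $\sigma$. Then $\Omega=dd^c\log\sigma$. Put $\nabla s=ds-s\,\partial\log\sigma$. For $x\in V$ and $s=s_x$, define the smooth closed form
\[
\phi(x)=e^{-|s|^2/\sigma}\Big(\frac{i}{2\pi\sigma}\nabla s\wedge\overline{\nabla s}+\Omega\Big).
\]
Direct differentiation shows that $\phi(x)=dd^c\beta_1(4\pi R(x))$ wherever $s\ne0$. For $x\in V^r$ put
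\[
\phi(x)=\bigwedge_j\phi(x_j),\qquad\nu(x)=\sum_je^{-4\pi R(x_j)}\bigwedge_{i\ne j}\phi(x_i).
\]
If $s=(s_{x_1},\ldots,s_{x_r})$ and $\Upsilon=\frac i{2\pi\sigma}\sum_j\nabla s_j\wedge\overline{\nabla s_j}$, then
\begin{equation}\label{forms}
\phi(x)=e^{-|s|^2/\sigma}\sum_{k=0}^r\frac{\Omega^k\,\Upsilon^{r-k}}{(r-k)!},\qquad
\nu(x)=e^{-|s|^2/\sigma}\sum_{k=1}^r\frac{k\,\Omega^{k-1}\Upsilon^{r-k}}{(r-k)!}.
\end{equation}
In particular both forms are invariant under the right action of $\mathrm U(r)$ on $V^r$.

Write $v=a\cdot{}^t\overline a$, and let $L_T$ be the set of $x\in L^r$ with Gram matrix $T$. For $t>0$ put
\[
\omega_t=\sum_{x\in L_T}\phi(\sqrt t\,xa),\qquad\nu_t=\sum_{x\in L_T}\nu(\sqrt t\,xa).
\]
The Kudla-Millson form is $\omega(T,v)=\omega_1$. Inserting the factor $\sqrt t$ amounts to replacing $\sigma$ by $\sigma/t$ in (\ref{forms}). From $t\frac d{dt}\beta_1(ty)=-e^{-ty}$ we get
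\begin{equation}\label{transgression}
dd^c\nu_t=-t\frac d{dt}\omega_t .
\end{equation}

Let $\mathcal D(x)$ be the common zero locus of the $s_{x_j}$. If it is nonempty then $x$ spans a positive definite subspace, necessarily of dimension $r_0$. The cycle $Z(T)$ is the quotient of $\sum_{x\in L_T}\mathcal D(x)$. Define closed currents
\[
\omega_\infty=\delta_{Z(T)}\wedge\Omega^{r-r_0},\qquad\nu_\infty=(r-r_0)\,\delta_{Z(T)}\wedge\Omega^{r-r_0-1},
\]
where $\nu_\infty=0$ if $r=r_0$.

\begin{Lem}\label{concentration}
Suppose in (\ref{forms}) that $s=(u_1,\ldots,u_{r_0},0,\ldots,0)$, where the $u_j$ are part of a coordinate system, and that $\sigma\asymp\tau$ for a constant $\tau\le1$. Use a coframe containing the $du_j$ and $d\overline u_j$. Let $\alpha$ be a form supported in a fixed bounded range of the $u_j$. Assume that the coefficients of $\partial\log\sigma$, $\Omega$ and $\alpha$ are bounded, along with their first derivatives in the $u_j,\overline u_j$. Then the integrals over $(u_1,\ldots,u_{r_0})$ of
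\[
\big(\phi-\delta_{s=0}\wedge\Omega^{r-r_0}\big)\wedge\alpha\quad\text{and}\quad\big(\nu-(r-r_0)\delta_{s=0}\wedge\Omega^{r-r_0-1}\big)\wedge\alpha
\]
are $O(\tau^{1/2})$, with a constant depending only on the assumed bounds.
\end{Lem}

\begin{proof}
We have $\Upsilon^j=0$ for $j>r_0$. Put $y=s/\sqrt\sigma$, so that $\nabla s/\sqrt\sigma=ds/\sqrt\sigma-y\,\partial\log\sigma$. Expanding (\ref{forms}) gives
\[
\phi=\frac{e^{-|y|^2}}{(\pi\sigma)^{r_0}}\Big(\Omega^{r-r_0}\wedge\bigwedge_{j\le r_0}\tfrac i2\,du_j\wedge d\overline u_j+O\big(\tau^{1/2}(1+|y|)^{2r_0}\big)\Big).
\]
The same holds for $\nu$, with $(r-r_0)\Omega^{r-r_0-1}$ in place of $\Omega^{r-r_0}$. Since $\sigma=\sigma|_{s=0}\cdot(1+O(|s|))$, the Gaussian factor has total mass $1+O(\tau^{1/2})$ and first absolute moment $O(\tau^{1/2})$. The claim follows.
\end{proof}

The majorant $\langle x,x\rangle+2R(x)$ is positive definite on $V$. Hence near a given point of $\mathcal D$ we have $\sum_jR((xa)_j)\ge c(1+|x|^2)$ for all $x\in L_T$, except for the finitely many $x$ such that $\mathcal D(x)$ contains the point. Lemma \ref{concentration} applies to each of these, after a rotation by $\mathrm U(r)$, with $\tau=1/t$. It follows that $\omega_t-\omega_\infty$ and $\nu_t-\nu_\infty$ are $O(t^{-1/2})$ as currents on $M(\C)$. Define
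\[
\fg(T,v)=\int_1^\infty(\nu_t-\nu_\infty)\,\frac{dt}t .
\]
By (\ref{transgression}),
\begin{equation}\label{open green}
dd^c\fg(T,v)+\omega_\infty=\omega(T,v)\quad\text{on }M(\C).
\end{equation}
This construction and equation are those of \cite{GS}. For singular $T$ those authors add a multiple of $\nu_\infty$, which has no effect on Green's equation. For $r=1$ we have $\fg(m,v)=\Gr(m,v)$.

\subsection{Behavior near the boundary, part I}

Fix a boundary component $\mathcal C$, attached to an isotropic direct summand $\fa\subset L$. We recall the coordinates of \cite[Sections 3.3--3.6]{Ho2}. There is a splitting $\fa^\perp=\fa\oplus\Lambda_{\mathcal C}$, and there are orbifold charts with coordinates $q\in\C$ and $u\in\Lambda_{\mathcal C}\otimes_{\co_\kk}\C$ in which $\mathcal C$ is $q=0$. In a suitable trivialization of $\cN$ we have $\sigma=\xi/4\pi$, where
\[
\xi=-\frac\vol\pi\log|q|^2-\langle u,u\rangle
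\]
and $\vol$ is the covolume of a fractional ideal $Y\subset\kk\subset\C$. For $\lambda\in\Lambda_{\mathcal C}$, the sections $s_x$ with $x\in\lambda+\fa$ are the functions $\langle u,\lambda\rangle+\eta$ with $\eta\in Y$.

The function $\xi$ is well defined on a punctured neighborhood of $\mathcal C$. Thus $\|q\|^2=e^{-\pi\xi/\vol}$ defines a smooth metric on $\co(\mathcal C)$ near $\mathcal C$. Its Chern form, and the form attached to $\lambda\in\Lambda_{\mathcal C}^r$, are
\begin{equation}\label{kappa mu}
\kappa=-\frac i{2\vol}\,\partial\overline\partial\langle u,u\rangle,\qquad
\mu_{\lambda,v}=\frac i{2\vol}\,\partial\overline\partial\sum_j|\langle u,(\lambda a)_j\rangle|^2 .
\end{equation}
With these formulas, (\ref{Theta}) defines a smooth closed form $\Theta$ near $\mathcal C$.

We work in a chart where $u$ is bounded and $\ell=\log|q|^{-1}$ is large, so that $\xi\asymp\ell$. Forms are measured in the Poincar\'e coframe
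\[
\frac{dq}{q\ell},\quad\frac{d\overline q}{\overline q\ell},\quad du_i,\quad d\overline u_i .
\]
In this coframe $\partial\log\sigma$ and $\Omega$ are bounded, as are their derivatives in $u$ and $\overline u$. Write $\omega_t=\omega_t^{\mathrm{bnd}}+\omega_t^{\mathrm{int}}$, where the first term collects the $x\in(\fa^\perp)^r$. Decompose $\nu_t$ in the same way.

\begin{Lem}\label{interior}
For $t\ge1$ the forms $\omega_t^{\mathrm{int}}$ and $\nu_t^{\mathrm{int}}$, and their images under $\partial$, $\overline\partial$ and $\partial\overline\partial$, are $O(e^{-ct\ell})$. The cycles $\mathcal D(x)$ with $x\notin(\fa^\perp)^r$ do not meet the chart.
\end{Lem}

\begin{proof}
Lift the chart to $\mathcal D$ using $0\le\arg q\le2\pi$. The explicit formula for the majorant in \cite[Section 3.4]{Ho2} shows that it is at least $c|f|^2/\xi$ for all $f\in L$, and at least $c\,\xi$ if $f\notin\fa^\perp$. Here $|\cdot|$ is a fixed norm on $V$. The Gram matrix of $x$ is fixed, so for large $\ell$ and $x\in L_T\smallsetminus(\fa^\perp)^r$ we obtain
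\[
\sum_jR((xa)_j)\ge c\,(\xi+|x|^2/\xi).
\]
Each summand in question is therefore bounded by a polynomial in $t$, $\xi$ and $|x|$ times $e^{-ct(\xi+|x|^2/\xi)}$. Now sum over $L^r$.
\end{proof}

Define $\omega_t^0$ and $\nu_t^0$ by replacing, in $\omega_t^{\mathrm{bnd}}$ and $\nu_t^{\mathrm{bnd}}$, the sum over $\eta\in Y^r$ by $\vol^{-r}\int_{\C^r}d\eta$.

\begin{Lem}\label{zero mode}
With $\lambda$ running over the elements of $\Lambda_{\mathcal C}^r$ of Gram matrix $T$,
\begin{align*}
\omega_t^0&=\frac1{\det v}\sum_\lambda\sum_{k=0}^r\frac{\kappa^k\,\mu_{\lambda,v}^{r-k}}{(4\pi t)^k(r-k)!},\\
\nu_t^0&=\frac{-\log\|q\|^2}{\det v}\sum_\lambda\sum_{k=1}^r\frac{k\,\kappa^{k-1}\mu_{\lambda,v}^{r-k}}{(4\pi t)^k(r-k)!}.
\end{align*}
In particular $\omega_1^0$ is smooth across $\mathcal C$, and $\int_1^\infty\nu_t^0\,dt/t=-\log\|q\|^2\cdot\Theta$.
\end{Lem}

\begin{proof}
After the change of variables $\eta\mapsto\eta\overline a$, whose Jacobian is $\det v$, the integrals factor into integrals over $\C$. There
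\[
\int_\C e^{-|s+\eta|^2/\sigma}\,d\eta=\pi\sigma=-\frac\vol{4\pi}\log\|q\|^2 .
\]
The Gaussian has first moment $0$ and second moment $\pi\sigma^2$, so the integral of the $(1,1)$-form $\phi$ is
\[
\frac i2\,ds\wedge d\overline s+\frac{i\sigma}2\big(\partial\log\sigma\wedge\overline\partial\log\sigma+\partial\overline\partial\log\sigma\big)=\frac i2\,ds\wedge d\overline s+\pi\,dd^c\sigma .
\]
The last term is $\vol\cdot\kappa/4\pi$. Now replace $\sigma$ by $\sigma/t$ and multiply out, using $(ds\wedge d\overline s)^2=0$.
\end{proof}

\begin{Lem}\label{poisson}
For $0<t\le\ell$ the forms $\omega_t^{\mathrm{bnd}}-\omega_t^0$ and $\nu_t^{\mathrm{bnd}}-\nu_t^0$, and their images under $\partial$, $\overline\partial$ and $\partial\overline\partial$, are $O(e^{-c\ell/t})$.
\end{Lem}

\begin{proof}
Put $\sigma_t=\sigma/t$, which is bounded below, and $y=s/\sqrt{\sigma_t}$. Consider the algebra generated by the $y_j$, the bounded forms $ds_j/\sqrt{\sigma_t}$, $\partial\log\sigma$ and $\Omega$, and their conjugates. It is stable under $\partial$ and $\overline\partial$. Hence every coefficient of every summand, and of its derivatives, has the form $p(y,\overline y)e^{-|y|^2}$. Here $p$ is a polynomial of bounded degree, whose coefficients are bounded and independent of $\eta$.

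For each of the finitely many $\lambda$, the vector $y$ runs over a translate of the lattice $Y^r\overline a/\sqrt{\sigma_t}$. Apply Poisson summation. The zero frequency gives $\omega_t^0$, $\nu_t^0$, or the corresponding derivative. The remaining frequencies contribute
\[
O\Big(\sigma_t^r\sum_{\eta^*\ne0}(1+\sigma_t|\eta^*|^2)^Ne^{-\pi^2\sigma_t|\eta^*|^2}\Big)=O(e^{-c\sigma_t})
\]
for some $N$, where $\eta^*$ runs over the lattice dual to $Y^r\overline a$.
\end{proof}

\begin{Prop}\label{curvature}
There is a negligible form $\zeta$ on $M(\C)$ such that $\omega(T,v)-dd^c\zeta$ extends smoothly to $\cM^*(\C)$.
\end{Prop}

\begin{proof}
Near each $\mathcal C$ put
\[
\zeta=\int_1^\infty\nu_t^{\mathrm{int}}\,\frac{dt}t-\int_0^1(\nu_t^{\mathrm{bnd}}-\nu_t^0)\,\frac{dt}t .
\]
This depends only on $\fa$, and not on the chart. It is negligible by Lemmas \ref{interior} and \ref{poisson}. Equation (\ref{transgression}) holds term by term, and gives $dd^c\zeta=\omega_1-\omega_1^0$. Extend $\zeta$ to $M(\C)$ using a cutoff function.
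\end{proof}

\subsection{Behavior near the boundary, part II}

We now extend $\fg(T,v)$ across $\mathcal C$. Call a form $\alpha$ on the punctured chart \emph{admissible} if it vanishes outside a compact subset of the unpunctured chart, and if its coefficients in the Poincar\'e coframe are bounded along with their first derivatives in $u,\overline u$. Ordinary test forms are admissible.

Put $\nu'_t=\nu_t-\nu_t^0-\nu_\infty$. For admissible $\alpha$ of complementary degree, write the integral of $\nu'_t\wedge\alpha$ over the variable $u$ as
\[
I_t(q)\cdot\frac{i\,dq\wedge d\overline q}{|q|^2\ell^2}.
\]

\begin{Lem}\label{key}
For $t\ge1$ we have $|I_t(q)|\le C\min\{1,(\ell/t)^{1/2}\}$, where $C$ depends on $\alpha$ only through its bounds.
\end{Lem}

\begin{proof}
By Lemma \ref{interior} we may discard $\nu_t^{\mathrm{int}}$. In the chart, $Z(T)$ is a finite sum of loci defined by affine linear equations in $u$. Hence $\nu_\infty$ contributes $O(1)$, and for $t\le\ell$ the claim follows from Lemma \ref{poisson}.

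Suppose $\tau=\ell/t\le1$. Then $\nu_t^0=O(\tau)$ by Lemma \ref{zero mode}. Fix $\lambda$, and let $S\subset\C^r$ be the image of $u\mapsto(\langle u,\lambda_j\rangle)_j$. This subspace has dimension $r_0$ and is defined over $\kk$, so the image of $Y^r$ in $\C^r/S$ is discrete. Consequently $|s|\ge c(1+|\eta|)$ throughout the chart for all $\eta\in Y^r$, apart from finitely many that lie in $S$. The terms satisfying this inequality contribute $O(e^{-c/\tau})$ in total, and nothing to $\nu_\infty$. To each of the others Lemma \ref{concentration} applies, after a rotation of $\C^r$ and an affine change of the coordinate $u$.
\end{proof}

\begin{Thm}\label{green}
The current $\fg(T,v)$ extends to $\cM^*(\C)$, and
\[
dd^c\fg(T,v)+\delta_{Z^*(T)}\wedge\Omega^{r-r_0}+\delta_\partial\wedge\Theta(T,v)=\omega(T,v).
\]
\end{Thm}

\begin{proof}
By Lemma \ref{zero mode}, on the punctured chart we have
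\[
\fg(T,v)=\fg'-\log\|q\|^2\cdot\Theta,\qquad\fg'=\int_1^\infty\nu'_t\,\frac{dt}t .
\]
Lemma \ref{key} gives $\int_1^\infty|I_t(q)|\,dt/t=O(\log\ell)$, and $\log\ell$ is integrable against $i\,dq\wedge d\overline q/|q|^2\ell^2$. Thus $\fg'$ pairs with every admissible form by an absolutely convergent integral. So do $\omega_\infty$ and the bounded form $\omega_1$. As $\log\|q\|^2$ is locally integrable, this defines the extension of $\fg(T,v)$.

Choose a smooth function $\chi$ on $\R$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\chi_N=\chi(\ell/N)$. The forms $\chi_N$, $\partial\chi_N$, $\overline\partial\chi_N$ and $dd^c\chi_N$ are independent of $u$, and are bounded in the Poincar\'e coframe uniformly in $N$. If $\alpha$ is a test form on the unpunctured chart, then $\chi_N\alpha$ and $dd^c(\chi_N\alpha)$ are therefore admissible with uniform bounds. They agree with $\alpha$ and $dd^c\alpha$ where $\ell<N$.

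Apply (\ref{open green}) to $\chi_N\alpha$ and let $N\to\infty$. Dominated convergence gives
\[
dd^c\fg'+\omega_\infty=\omega_1-\kappa\wedge\Theta
\]
on the unpunctured chart. The Poincar\'e-Lelong formula gives
\[
dd^c\big(-\log\|q\|^2\cdot\Theta\big)=\kappa\wedge\Theta-\delta_{\mathcal C}\wedge\Theta .
\]
Adding the two equations proves the theorem.
\end{proof}

\begin{Rem}
If $T$ is positive definite and is represented by $\Lambda_{\mathcal C}$, the term $k=1$ of (\ref{Theta}) is a nonzero semipositive form. Since the $k^{\mathrm{th}}$ term is homogeneous of degree $-k$ in $v$, the boundary term does not vanish identically in $v$.
\end{Rem}

\subsection{Arithmetic Kudla-Rapoport cycles}

We use arithmetic Chow groups with real coefficients. See \cite{BKK} for the groups with pre-log-log forms, and \cite{Gi,BH} for arithmetic Chow groups of stacks.

By \cite[Section 2.4 and Theorem 2.5.2]{Ho2}, the boundary of $\cM^*$ is a union of quotients, by the roots of unity of $\kk$, of abelian schemes $\Hom_{\co_\kk}(\fn,B^\vee)$. Here $\fn$ is an invertible $\co_\kk$-module, and the base is the proper \'etale $\co_\kk$-stack of pairs $(A_0,B)$ with $B$ of signature $(n-2,0)$. The conormal bundle of the boundary polarizes these abelian schemes. Over $\C$ we have $\Lambda_{\mathcal C}=\Hom_{\co_\kk}(A_0,B)$, and $\End_{\co_\kk}(B)$ acts through its natural action on the coordinate $u$; see also \cite[Section 3]{BHKRY1}.

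A tuple $\lambda\in\Hom_{\co_\kk}(A_0,B)^r$ defines the self adjoint element
\[
u\mapsto\sum_j\langle u,(\lambda a)_j\rangle\,(\lambda a)_j
\]
of $\End_{\co_\kk}(B)\otimes\R$. Composing it with the polarization gives a real N\'eron-Severi class. Let $\widehat\mu_{\lambda,v}$ be the arithmetic Chern class of the symmetric rigidified $\R$-line bundle in this class, with its cubical metric. By (\ref{kappa mu}) its curvature is $\mu_{\lambda,v}$. Let $\widehat\kappa$ be the class of the normal bundle of the boundary, with the metric $\|q\|$.

\begin{Def}
The class $\widehat{\mathcal B}(T,v)$, of codimension $r-1$ on the boundary, is
\[
\widehat{\mathcal B}(T,v)=\frac1{\det v}\sum_\lambda\sum_{k=1}^r\frac{\widehat\kappa^{\,k-1}\cdot\widehat\mu_{\lambda,v}^{\,r-k}}{(4\pi)^k(r-k)!}.
\]
The sum over $\lambda$ means pushforward from the finite \'etale cover that parametrizes tuples with Gram matrix $T$.
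\end{Def}

\begin{proof}[Proof of Theorem \ref{A}]
The analytic assertions are Theorem \ref{green} and Proposition \ref{curvature}. The curvature of $\widehat{\mathcal B}(T,v)$ is $\Theta(T,v)$ by construction. Represent this class by a pair $(\mathcal B,\fg_{\mathcal B})$, and push both entries forward to $\cM^*$. Then $dd^c\fg_{\mathcal B}+\delta_{\mathcal B}=\delta_\partial\wedge\Theta(T,v)$.

The cutoff argument of Theorem \ref{green} shows that $dd^c\zeta$ is the same whether it is computed as a form or as a current. So if $\det T\neq0$, the pair
\[
\big(\cZ^*(T)+\mathcal B,\ \fg(T,v)+\fg_{\mathcal B}-\zeta\big)
\]
has the smooth curvature $\omega(T,v)-dd^c\zeta$. It is therefore an arithmetic cycle in the sense of Gillet-Soul\'e. A negligible form is pre-log-log, and adding $(0,\zeta)$ gives the required class in $\widehat{\mathrm{CH}}^r_\R(\cM^*)$. Changing the cutoff in the definition of $\zeta$ alters $\zeta$ by a smooth form, and leaves the class unchanged.
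\end{proof}

\section{Intersections with CM cycles}\label{s:cm}

We return to the generality of Section \ref{s:models}. Until the proof of Theorem \ref{B}, $F\supset\kk^+$ is a totally real field with different $\mathfrak d_F$, and $K=\kk\otimes_{\kk^+}F$. Let $\chi$ be the quadratic character of $K/F$. Put $\Delta=\Nm(d_{K/F}\mathfrak d_F)$ and $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, so that
\[
L^*(s)=\Delta^{s/2}\,\Gamma_\R(s+1)^{[F:\Q]}L(s,\chi)
\]
satisfies $L^*(1-s)=L^*(s)$. For a fractional $\co_F$-ideal $\fa$, let $\rho(\fa)$ count the ideals $\mathfrak A\subset\co_K$ with $\mathfrak A\overline{\mathfrak A}=\fa\co_K$. For a nonsplit prime $\fp$ of $F$, put $\epsilon_\fp=1$ if $\fp$ is inert and $\epsilon_\fp=0$ if it ramifies.

\subsection{Eisenstein series}

Let $\cc$ be an idele of $F$ with archimedean components $1$. Put $\fc=\cc\co_F$ and $\fn=\fc\mathfrak d_F$. For $\alpha\in F^\times$ let $\Diff(\alpha)$ be the set of places $w$ with $\chi_w(\alpha\cc)=-1$. Its cardinality is odd exactly when $\chi(\cc)=-1$.

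Let $\psi$ be the standard character of $\A_F/F$. The quadratic form $\cc x\overline x$ defines a Weil representation $\omega_\cc$ of $\mathrm{SL}_2(\A_F)$ on the Schwartz functions on $\A_K$. Let $\phi_0$ be the product of the characteristic function of $\widehat\co_K$ and the Gaussians $e^{-2\pi|x|^2}$.

We take the Iwasawa decomposition with respect to $\mathrm{SO}(2)$ at the real places, and with respect to the matrices in $\left(\begin{smallmatrix}\co_F&\fn^{-1}\\ \fn&\co_F\end{smallmatrix}\right)$ at the finite places. Let $|a(g)|$ be the absolute value of the upper left entry of the triangular part of $g$. Let $E(g,s)$ be the Eisenstein series attached to the section $(\omega_\cc(g)\phi_0)(0)\,|a(g)|^s$. If $g_\tau$ is the upper triangular element with positive diagonal that takes $i$ to $\tau$, define
\[
E_\cc(\tau,s)=\Nm(\fn)^{s/2}L^*(s+1)\,\Nm(v)^{-1/2}E(g_\tau,s).
\]
This has parallel weight one.

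\begin{Prop}\label{eisenstein}
If $\chi(\cc)=1$ then
\[
E_\cc(\tau,0)=2L^*(0)+2^{r_K}\sum_{\Diff(\alpha)=\emptyset}\rho(\alpha\fc^{-1})\,q^\alpha .
\]
If $\chi(\cc)=-1$ then $E_\cc(\tau,0)=0$ and $-2^{1-r_K}E'_\cc(\tau,0)=\sum_{\alpha\in F}b(\alpha,v)q^\alpha$, where
\[
b(0,v)=2^{1-r_K}\big(2L^{*\prime}(0)-L^*(0)\log(\Nm(\fn)\Nm(v))\big),
\]
and for $\alpha\ne0$
\[
b(\alpha,v)=\begin{cases}
\rho(\alpha\fc^{-1})\,\beta_1(4\pi v_w|\alpha|_w)&\text{if }\Diff(\alpha)=\{w\},\ w\mid\infty,\\
\rho(\alpha\fc^{-1}\fp^{-\epsilon_\fp})\,\ord_\fp(\alpha\fc^{-1}\fp^{\epsilon_\fp}d_{K/F})\log\Nm(\fp)&\text{if }\Diff(\alpha)=\{\fp\},\\
0&\text{otherwise.}
\end{cases}
\]
\end{Prop}

\begin{proof}
The calculation is of the kind carried out in \cite{Ya}. We give it in order to keep track of $\fn$ and of wild ramification. The product of the local Weil indices is $\chi(\cc)$, and we omit them from the local Whittaker integrals.

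At a finite prime $\fp$ put $X=\Nm(\fp)^{-s}$, $a=\alpha/\cc_\fp$, and $o=\ord_\fp(a)$. The self dual volume of $\co_{K,\fp}$ is $|\fn|_\fp|d_{K/F}|_\fp^{1/2}$. On the element $g=\left(\begin{smallmatrix}0&-1\\1&t\end{smallmatrix}\right)$ we have $|a(g)|=|\fn|_\fp/\max(1,|\fn t|_\fp)$. Rescale $t$ by a generator of $\fn$ and sum over its valuation. The Whittaker integral becomes
\[
|\fn|_\fp^s\,|d_{K/F}\mathfrak d_F|_\fp^{1/2}\cdot(1-X)\sum_{j\ge0}\delta_jX^j ,
\]
where $\delta_j$ is $\Nm(\fp)^j$ times the proportion of $x\in\co_{K,\fp}$ with $x\overline x\equiv a\bmod\fp^j$. This vanishes if $o<0$. Put $U_\fp=L_\fp(s+1,\chi)(1-X)\sum\delta_jX^j$, and suppose $o\ge0$.

If $\fp$ is unramified, the usual spherical formula gives $U_\fp=\sum_{j=0}^o(\chi(\fp)X)^j$. If $\fp$ is ramified, the norm pushes Haar measure forward to $(1+\chi_\fp(t))\,dt$, and $\chi_\fp$ has conductor exponent $d=\ord_\fp(d_{K/F})$. Thus $\delta_j=1$ for $j<o+d$, and $\delta_j=1+\chi_\fp(a)$ otherwise. Hence
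\[
U_\fp=1+\chi_\fp(a)X^{o+d}.
\]
In both cases $U_\fp=L_\fp(s,\chi)$ if $\alpha=0$.

At a real place $w$ the corresponding factor of the coefficient of $q^\alpha$ is
\[
U_w=\Gamma_\R(s+2)\,v_w^{s/2}\int_{\mathrm{Im}(z)=v_w}\frac{i\,e^{-2\pi i\alpha_wz}}{z\,|z|^s}\,dz .
\]
This classical integral equals $2$ at $s=0$ if $\alpha_w>0$. It is $s\,\beta_1(4\pi v_w|\alpha|_w)+O(s^2)$ if $\alpha_w<0$, and is $v_w^{-s/2}\Gamma_\R(s+1)$ if $\alpha=0$.

Altogether, with $y=\Nm(\fn)\Nm(v)$,
\[
E_\cc(\tau,s)=y^{s/2}L^*(s+1)+\chi(\cc)\,y^{-s/2}L^*(s)+\chi(\cc)\Big(\frac\Delta{\Nm(\fn)}\Big)^{s/2}\sum_{\alpha\ne0}q^\alpha\prod_wU_w .
\]
At $s=0$ the factors at $\Diff(\alpha)$ vanish. Each other factor is the local factor of $\rho(\alpha\fc^{-1})$, doubled if the place is ramified or real. If $\fp\in\Diff(\alpha)$ and $o\ge0$, the derivative of $U_\fp$ at $0$ is $\frac12(o+1)\log\Nm(\fp)$ for $\fp$ inert, and $(o+d)\log\Nm(\fp)$ for $\fp$ ramified. The formulas follow.
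\end{proof}

Let $\mathcal I$ be the finite group of fractional $\co_K$-ideals $\ft$ with $\ft\overline\ft=\co_K$, modulo the ideals generated by elements of norm one. Let $P$ be a Hermitian $\co_K$-lattice of rank one, with quadratic form $Q$. Its completion is isometric to $(\widehat\co_K,\cc x\overline x)$ for some $\cc$, unique up to norms of units. We call $\cc$ the \emph{invariant} and $\fc$ the \emph{ideal} of $P$. By the Hasse principle, the lattices with the same invariant and signature as $P$ are, up to isometry, the $\ft P$ with $\ft\in\mathcal I$, each occurring once.

\begin{Lem}\label{count}
If $P_\Q$ represents $\alpha\in F^\times$, then
\[
\frac1{w(K)}\sum_{\ft\in\mathcal I}\#\{f\in\ft P:Q(f)=\alpha\}=\rho(\alpha\fc^{-1}).
\]
If $P$ is totally positive, the theta series of the lattices $\ft P$ satisfy
\[
\frac1{w(K)}\sum_{\ft\in\mathcal I}\theta_{\ft P}(\tau)=2^{-r_K}E_\cc(\tau,0).
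\]
In particular $\#\mathcal I/w(K)=2^{1-r_K}L^*(0)$.
\end{Lem}

\begin{proof}
Fix $f_0\in P_\Q$ with $Q(f_0)=\alpha$. The elements of norm one act simply transitively on such vectors, and the units of norm one are the roots of unity. So the first sum counts the ideals $\ft$ with $\ft\overline\ft=\co_K$ and $f_0\in\ft P$. The relation $\co_Kf_0=\mathfrak A\ft P$ matches them with the ideals counted by $\rho(\alpha\fc^{-1})$.

By Proposition \ref{eisenstein}, the two sides of the second formula now differ by a constant. Both are modular of weight one, so the constant is $0$. Comparing constant terms for $P=\co_K$ gives the last claim.
\end{proof}

\subsection{CM points}\label{ss:points}

Let $x=(A_0,A^\spl\times A')\in M(\Q^\alg)$, the product being compatible with the actions and polarizations. Assume that $A^\spl$ has dimension $[F:\Q]$, that its action and polarization extend to an $\co_K$-action and an $\co_K$-linear polarization, and that $\mathcal L\subset\Lie(A^\spl)$. We allow $A'=0$. The factor $A'$ is isogenous to a power of $A_0$, so $x$ has potentially good reduction. Enlarge $H$ so that it contains all conjugates of $K$, and so that everything is defined over it.

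Let $\varphi:K\to H$ be the character of $\mathcal L$. Put $B=\co_K\otimes_{\co_\kk}A_0$, with the polarization $\lambda_B$ induced by $\lambda_0$ and the form $\mathrm{Tr}_{K/\kk}(a\overline b)$. The CM type of $A^\spl$ is obtained from that of $B$ by replacing $\overline\varphi$ with $\varphi$. Over any base, and in any realization,
\[
\Hom_{\co_\kk}(A_0,A^\spl)=\Hom_{\co_K}(B,A^\spl).
\]
On this module put $Q(f)=\lambda_B^{-1}f^\vee\lambda f\in F$. The adjoint of the inclusion $A_0\to B$ is the trace, so $\langle f,f\rangle=\mathrm{Tr}_{F/\kk^+}Q(f)$. The module vanishes in characteristic $0$, since the two CM types differ. Hence $\Lambda=\Hom_{\co_\kk}(A_0,A')$.

The homomorphisms between the adelic Tate modules of $B$ and $A^\spl$ form a Hermitian module $(\widehat\co_K,\cc x\overline x)$. This defines the idele $\cc$ of Theorem \ref{C}. For each $\sigma:H\to\C$ we have $L_\sigma=L_\sigma^\spl\oplus\Lambda$. The lattice $L_\sigma^\spl$ has rank one and invariant $\cc$, and is negative exactly at the real place $w$ of $F$ defined by $\sigma\circ\varphi$. Therefore $\chi(\cc)=-1$, and
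\begin{equation}\label{arch}
L^\spl_\sigma\otimes\Q\text{ represents }\alpha\iff\Diff(\alpha)=\{w\}.
\end{equation}
Also $R(f+f')=|Q(f)|_w$ for $f\in L_\sigma^\spl$ and $f'\in\Lambda$.

\begin{Prop}\label{finite}
Let $\fq$ be a prime of $H$, put $\fP=\varphi^{-1}(\fq)$, and let $\fp$ be the prime of $F$ below $\fP$. Then $L_\fq=L_\fq^\spl\oplus\Lambda$, where $L^\spl_\fq$ consists of the homomorphisms to $A^\spl$. If $\fp$ splits in $K$ then $L_\fq^\spl=0$.

Otherwise $L_\fq^\spl$ has rank one and ideal $\fc\fp^{\epsilon_\fp}$, and $L^\spl_\fq\otimes\Q$ represents $\alpha\in F^\times$ if and only if $\Diff(\alpha)=\{\fp\}$. If $f\in L^\spl_\fq$ has $Q(f)=\alpha\ne0$ and $f'\in\Lambda$, then
\[
\len_\fq(f+f')\log\Nm(\fP)=e(\fq/\fP)\,\ord_\fp(\alpha\fc^{-1}\fp^{\epsilon_\fp}d_{K/F})\log\Nm(\fp).
\]
\end{Prop}

\begin{proof}
As $J\,\Lie(A')=0$, there is no obstruction to deforming a homomorphism $A_0\to A'$. This proves the first claim. A nonzero element of $L_\fq^\spl$ is an isogeny $B\to A^\spl$. If $\fp$ splits, the $\fP$-divisible groups of $B$ and $A^\spl$ have different dimensions, so there is none.

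Suppose $\fp$ is nonsplit. For every prime $\mathfrak Q$ of $K$, the $\mathfrak Q$-divisible groups of $B$ and $A^\spl$ then have equal dimensions. By the Shimura-Taniyama formula the two Frobenius endomorphisms generate the same ideal of $\co_K$, and so they differ by a root of unity. By Tate's theorem $L^\spl_\fq$ has rank one. Its completion at any $\mathfrak Q$ is saturated in, and hence equal to, the rank one module of homomorphisms between the $\mathfrak Q$-divisible groups.

For $\mathfrak Q\ne\fP$, a generator of this module lifts to an isomorphism over $W_\fq$. This is clear away from the residue characteristic, and is Theorem \ref{lifting}(1) otherwise. Thus $L_\fq^\spl$ has invariant $\cc$ away from $\fp$. It is totally positive, so the product formula and the Hasse norm theorem give the criterion for representing $\alpha$.

Let $f_0$ be a generator at $\fP$, and let $b$ be the residue degree of $\fP$ over $\F_p$. Taking heights of isogenies of $\fP$-divisible groups gives
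\[
b\cdot\ord_\fP Q(f_0)=\mathrm{ht}(\lambda)-\mathrm{ht}(\lambda_B)+2\,\mathrm{ht}(f_0).
\]
The same computation on Tate modules, where a generator is an isomorphism, gives $b\cdot\ord_\fP(\fc)=\mathrm{ht}(\lambda)-\mathrm{ht}(\lambda_B)$. By Theorem \ref{lifting}(2) we have $2\,\mathrm{ht}(f_0)=\epsilon_\fp b$. So the ideal of $L^\spl_\fq$ is $\fc\fp^{\epsilon_\fp}$.

Finally, suppose $f$ generates $\fP^jf_0$ locally, and put $d=\ord_\fp(d_{K/F})$. The Serre-Tate theorem and Theorem \ref{lifting} give
\[
\len_\fq(f+f')=\len_\fq(f)=e(\fq/\fP)(j+\epsilon_\fp+d).
\]
If $\fp$ is inert then $\ord_\fp(\alpha\fc^{-1})=2j+1$ and $\Nm(\fP)=\Nm(\fp)^2$. If $\fp$ is ramified then $\ord_\fp(\alpha\fc^{-1})=j$ and $\Nm(\fP)=\Nm(\fp)$. The formula follows in both cases.
\end{proof}

\subsection{The height of the normal bundle}

Let $(Y,\psi)$ be either $(A^\spl,\varphi)$ or $(B,\overline\varphi)$. Define line bundles on $\Spec(\co_H)$ by
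\[
\mathcal W(Y)=(\Lie(Y)^*)_\psi,\qquad\mathcal W'(Y)=\Fil(Y)_{\overline\psi},
\]
where a subscript again denotes the largest quotient on which $\co_K$ acts through that embedding. Give both the metrics induced by the polarization.

We have $\Fil(Y)=\Lie(Y^\vee)^*$. The metric on $\mathcal W(Y)\otimes\mathcal W'(Y)$ is the one defined by the Hodge theoretic duality between $\Fil(Y)$ and $\overline{\Lie(Y)^*}$. Thus
\[
h(Y,\psi)=\tfrac12\,h\big(\mathcal W(Y)\otimes\mathcal W'(Y)\big)
\]
is the $\psi$-part of the Faltings height defined in \cite[Section 2.2]{YZ}. Yuan and Zhang prove the following formula for any two abelian varieties with complex multiplication by $\co_K$ whose CM types differ in just one element:
\begin{equation}\label{YZ}
[F:\Q]\big(h(A^\spl,\varphi)+h(B,\overline\varphi)\big)=-\frac{L'(0,\chi)}{L(0,\chi)}-\frac12\log\Nm(d_{K/F}).
\end{equation}
This is the comparison with a quaternionic height stated in \cite[Section 1.2]{YZ}, combined with \cite[Theorem 1.7]{YZ}.

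\begin{Prop}\label{height}
At the point $x$,
\[
[K:\Q]\,h_x(\widehat\cN_v)=2\,\frac{L^{*\prime}(0)}{L^*(0)}-\log\big(\Nm(\fn)\,\Nm_{F/\Q}(v)\big).
\]
\end{Prop}

\begin{proof}
The line $x^*\mathcal L$ is dual to $\mathcal W(A^\spl)$. From $\Fil(B)=\co_K\otimes_{\co_\kk}\Fil(A_0)$ we get $\Fil(A_0)_{\overline\iota}=\mathcal W'(B)$. For the metric $\|s_f\|^2=R(f)$, this gives an isometry
\[
x^*\cN^{-1}\iso\mathcal W(A^\spl)\otimes\mathcal W'(B).
\]

Write the kernel of the polarization of $Y$ as $Y[\fa_Y]$, so that $Y^\vee\iso\fa_Y^{-1}\otimes Y$. Pullback by the polarization identifies $\mathcal W'(Y)$ with $\psi(\fa_Y)\mathcal W(Y)$. By the Appell-Humbert description of the dual torus, it multiplies norms by a universal constant. Hence there is a constant $C$, the same for both $Y$, with
\[
h(\mathcal W(Y))-h(\mathcal W'(Y))=\frac{\log\Nm(\fa_Y)}{[K:\Q]}+C.
\]
The definition of $Q$ shows that $\fa_{A^\spl}\fa_B^{-1}=\fc\co_K$. The constant $C$ cancels, and we obtain
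\[
-h_x(\cN)=h(A^\spl,\varphi)+h(B,\overline\varphi)+\frac{\log\Nm(\fc)}{[K:\Q]}.
\]
Insert (\ref{YZ}) and rescale the metric. This shows that $[K:\Q]\,h_x(\widehat\cN_v)$ equals
\[
2\frac{L'(0,\chi)}{L(0,\chi)}+\log\frac{\Nm(d_{K/F})}{\Nm(\fc)}-[F:\Q]\log(4\pi e^\gamma)-\log\Nm_{F/\Q}(v).
\]
Now use $2\Gamma_\R'(1)/\Gamma_\R(1)=-\log(4\pi e^\gamma)$.
\end{proof}

\subsection{The intersection formula}\label{ss:formula}

For $\ft\in\mathcal I$ put $\ft x=(A_0,(\ft\otimes_{\co_K}A^\spl)\times A')$, with the polarization transported by the canonical quasi-isogeny. Passing from $x$ to $\ft x$ multiplies each $L_\sigma^\spl$ and $L_\fq^\spl$ by $\ft$. It changes neither $\cc$ nor $\Lambda$.

\begin{proof}[Proof of Theorem \ref{C}]
Apply Proposition \ref{adjunction} to each $\ft x$, sum over $\ft$, and multiply by $[K:\Q]/w(K)$. Write each vector that occurs as $f+f'$, with $f'\in\Lambda$ and $f$ in the special summand. Group the terms according to $f'$ and $\alpha=Q(f)$. The norm condition reads
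\[
\mathrm{Tr}_{F/\kk^+}(\alpha)+\langle f',f'\rangle=m .
\]
By Proposition \ref{eisenstein}, it suffices to show that each pair $(\alpha,f')$ contributes $b(\alpha,v)$.

The contribution of $\alpha=0$ is $\frac{\#\mathcal I}{w(K)}[K:\Q]\,h_x(\widehat\cN_v)$. It equals $b(0,v)$ by Lemma \ref{count} and Proposition \ref{height}.

Let $\alpha\ne0$. By (\ref{arch}) and Proposition \ref{finite}, there is no contribution unless $\Diff(\alpha)$ is a single place. Suppose it is a real place $w$. There are $2[H:\Q]/[K:\Q]$ embeddings $\sigma$ for which $\sigma\circ\varphi$ induces $w$. Lemma \ref{count} then gives the total $\rho(\alpha\fc^{-1})\beta_1(4\pi v_w|\alpha|_w)$.

Suppose it is a prime $\fp$, and let $\fP$ be the prime of $K$ above it. We have
\[
\sum_{\fq\mid\fP}e(\fq/\fP)\log\Nm(\fq)=\frac{[H:\Q]}{[K:\Q]}\log\Nm(\fP).
\]
Proposition \ref{finite} and Lemma \ref{count} now give the total
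\[
\rho(\alpha\fc^{-1}\fp^{-\epsilon_\fp})\,\ord_\fp(\alpha\fc^{-1}\fp^{\epsilon_\fp}d_{K/F})\log\Nm(\fp).
\]
In both cases this is $b(\alpha,v)$.
\end{proof}

Now let $\kk$ be imaginary quadratic and take principal polarizations. Let $F=\prod F_i$, $K=\prod K_i$ and $\Phi$ be as in Theorem \ref{B}. Number the factors so that the unique element of $\Phi$ extending $\overline\iota$ is an embedding $\varphi$ of $K_1$. The stack $\cX_\Phi$ is proper and \'etale over the integers of $\varphi(K_1)$ \cite[Proposition 3.1.2]{Ho1}. The arithmetic degree of a metrized line bundle $\widehat\cZ$ along it is
\begin{equation}\label{degree}
[\widehat\cZ:\cX_\Phi]=[K_1:\Q]\sum_{x\in\cX_\Phi(\Q^\alg)}\frac{h_x(\widehat\cZ)}{\#\Aut(x)},
\end{equation}
where points are taken over $\varphi(K_1)$. If $d_\kk$ is odd and $m\ne0$, Remark \ref{kramer} shows that $[\widehat\cZ(m,v):\cX_\Phi]$ is the intersection number of \cite{Ho2}.

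Let $\Xi_i$ be the set of finite ideles $\cc_i$ of $F_i$, modulo norms from $\widehat\co_{K_i}^\times$, that generate the inverse different of $K_i/\kk$ and satisfy
\[
\chi_i(\cc_i)=\begin{cases}-1&\text{if }i=1,\\1&\text{if }i>1.\end{cases}
\]
It is finite, and may be empty. Define
\[
\mathcal E_\Phi(\tau,s)=\Nm(d_{K/F})^{-(s+1)/2}\prod_i\sum_{\cc_i\in\Xi_i}E_{\cc_i}(\tau_i,s).
\]

\begin{proof}[Proof of Theorem \ref{B}]
A point of $\cX_\Phi(\Q^\alg)$ has the form $(A_0,\prod A_i)$, and has $w(\kk)\prod w(K_i)$ automorphisms. There are $h(\kk)$ choices of $A_0$. Fix one of them.

By complex uniformization, $A_i$ is determined by the Hermitian $\co_{K_i}$-lattice
\[
P_i=\Hom_{\co_\kk}(H_1(A_0,\Z),H_1(A_i,\Z)).
\]
The polarization is principal exactly when the trace of this form to $\kk$ is self dual. The CM type is $\Phi$ exactly when $P_1$ is negative at $\varphi$ alone and the other $P_i$ are totally positive. Thus the possible $P_i$ form one $\mathcal I$-orbit for each $\cc_i\in\Xi_i$.

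Each such point is of the kind considered in Section \ref{ss:points}, with $A^\spl=A_1$ and $\Lambda=\bigoplus_{i>1}P_i$. In (\ref{degree}), sum over $P_1$ using Theorem \ref{C}, and then over the other $P_i$ using Lemma \ref{count}. We find that $\sum_m[\widehat\cZ(m,v):\cX_\Phi]\,q^m$ is the diagonal restriction of
\[
\frac{h(\kk)}{w(\kk)}\Big(-2^{1-r_{K_1}}\sum_{\cc_1\in\Xi_1}E'_{\cc_1}(\tau_1,0)\Big)\prod_{i>1}\Big(2^{-r_{K_i}}\sum_{\cc_i\in\Xi_i}E_{\cc_i}(\tau_i,0)\Big).
\]
As $E_{\cc_1}(\tau_1,0)=0$ and $r_K=\sum r_{K_i}$, this is
\[
-\frac{h(\kk)}{w(\kk)}\cdot\frac{\sqrt{\Nm(d_{K/F})}}{2^{r_K-1}}\cdot\mathcal E'_\Phi(\tau,0).\qedhere
\]
\end{proof}

\begin{Rem}
Suppose the discriminants of $\kk$ and $F$ are odd and coprime. Then every $\fn$ is trivial, and $\mathcal E'_\Phi(\tau,0)$ is the central derivative of the series of \cite[Definition 4.1.1]{Ho1}. This can be seen without comparing normalizations. By \cite[Theorem B]{Ho1} and the proofs above, for each $\alpha\in F^\times$ the two derivatives have the same $\alpha^{\mathrm{th}}$ coefficient: both are the same multiple of the contribution of the vectors of $F$-valued norm $\alpha$.

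A smooth Hilbert modular form of weight one is determined by these coefficients. Indeed, over a field, a form with only a constant term is invariant under all real translations and their conjugates by a congruence subgroup. These generate $\mathrm{SL}_2(F\otimes\R)$, so the form vanishes. For a product of fields, apply this to one factor at a time. Thus Theorem \ref{B} contains \cite[Conjecture 4.2.4]{Ho2}.
\end{Rem}

\begin{Rem}
Howard asks whether his formula holds at $m=0$ for a constant term in $\widehat{\mathrm{CH}}^1_\R(\cM^*)$ that makes the generating series modular of weight $n$. See \cite{BHKRY1,ES} for the existence of such a term. By Theorem \ref{B}, its degree along $\cX_\Phi$ differs from $[\widehat\cZ(0,v):\cX_\Phi]$ by a modular form of weight $n$ that depends only on $v$. Such a form is zero, and so the answer is yes.
\end{Rem}

\end{document}
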